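\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\title{On spherical classes and the double transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}_p}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\cp}{\mathbb{C}\mathbf{P}^\infty}
\newcommand{\prim}{\mathbf{P}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\bG}{\overline{\Gamma}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bE}{\mathbf{E}}
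\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\begin{abstract}
After inverting $6$, every comodule primitive in the $MU$-homology of $\cp\times\cp$ is shown to be the Hurewicz image of a stable homotopy class. This determines the stable homotopy of $\cp\times\cp$ modulo torsion in all degrees, away from the primes $2$ and $3$.

It follows that, for $p\geq5$, the double $S^1$-transfer and the algebraic double transfer have the same image in the two-line of the Adams--Novikov spectral sequence. As an application, infinitely many members of the $\beta$-family detect double transfers at each such prime.
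\end{abstract}

\maketitle

\section{Introduction}

Let $R$ denote the suspension spectrum $\cp_+\wedge\cp_+$. The double $S^1$-transfer $\mathrm{tr}_2:R\to S^{-2}$ sends a framed manifold with two complex line bundles to the associated torus bundle, and it is an old question which elements of the stable stems arise in this way. The map raises Adams--Novikov filtration by two. Its image on the two-line is that of the composite
\begin{equation}\label{eq:composite}
\pi_{2d}(R)\xrightarrow{\ h\ }\prim MU_{2d}(R)\longrightarrow\Ext^{2,2d+4}_{MU_*MU}(MU_*,MU_*),
\end{equation}
where $\prim$ denotes comodule primitives and $h$ is the Hurewicz morphism.

The second arrow is the algebraic double transfer. Following work of Knapp \cite{Kna}, it was studied by Baker \cite{Bak} using Morava $K$-theory; Powell \cite{Pow} gave closed formulae for its $f$- and $f'$-invariants. Such calculations give only an upper bound for the image of $\mathrm{tr}_2$, since a primitive need not be spherical. Particular $\beta$-elements have been related to iterated transfers and framed hypersurfaces in \cite{Kna,CEH,BCG}.

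This paper treats the first arrow. For a single copy of $\cp$ there is no difficulty, since the primitives are generated by the class of the two-cell (see \cite{Mos,Mil82}). For two copies, the primitives are the integer-valued binary forms, and these need infinitely many ring generators at every prime. Baker, Clarke, Ray and Schwartz \cite{BCRS} used forms of this kind as an upper bound for the torsion-free stable homotopy of $BU$, and realized certain families geometrically. The image of $h$ does not appear to have been determined in all degrees at any prime.

The main result, Theorem \ref{thm:main}, is that \emph{$h$ is surjective after inverting $6$}. Thus, for every $d$,
\[
\big(\pi_{2d}(R)/\text{torsion}\big)[\tfrac16]\ \cong\ \big\{f\in\Q[x,y]\text{ homogeneous of degree }d\ :\ f(\Z^2)\subset\Z[\tfrac16]\big\}.
\]
Consequently, for $p\geq5$, every class in the image of the algebraic double transfer detects an actual double transfer (Theorem \ref{thm:transfer}). This applies to $\beta_t$ for $t=2,\ 2+p,\ 2+p+p^2,\dots$ (Theorem \ref{thm:family}). Nothing is claimed at the primes $2$ and $3$, nor about the image of $\mathrm{tr}_2$ in filtration greater than two.

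The proof starts from the observation that the generators of the ring of primitives lie within a bounded distance of the line of slope $1/|v_2|$ in the classical Adams spectral sequence (Section \ref{sec:prim}). The obstructions to realizing them therefore have both high Adams filtration and high Adams--Novikov filtration. There are two sources of such classes. The first is $v_1$-periodic; Sections \ref{sec:rees} and \ref{sec:torsion} show that, for $R$, these classes are removed by algebraic differentials of uniformly bounded length. This is modelled on Miller's calculation for the Moore spectrum \cite{Mil81}; compare Andrews \cite{And} for the sphere. The second source is the powers of $\beta_1$. These are removed in Section \ref{sec:beta} by coning off $\beta_1$, a device used for vanishing lines in \cite[Section 12]{BHS}. Section \ref{sec:realize} shows that Smith's self map of $V(1)$ lifts the obstruction to this cone, and combines the two estimates by means of Pstr\k{a}gowski's synthetic spectra \cite{Pst}.

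\tableofcontents

\section{Comodule primitives}\label{sec:prim}

This section gives ring generators for the primitives and estimates their Adams filtration. From now on $p\geq5$ is a prime and, unless otherwise indicated, spectra and groups are localized at $p$. The $v_i\in BP_*$ are the Hazewinkel generators and $I=(p,v_1,v_2,\dots)$.

\begin{nota}
Write $\ord$ for the $p$-adic valuation and put
\[
N=p^2-1,\qquad d_i=p^i+p^{i-1},\qquad e_i=\frac{p^i-1}{p-1},\qquad e(n)=n+\ord(n!).
\]
If $n=\sum_{i\geq1}n_ip^{i-1}$ in base $p$, then $e(n)=\sum n_ie_i$ and $(p-1)e(n)=pn-\sum n_i$.
\end{nota}

\subsection{Numerical forms}

The Pontrjagin ring $H_*(R;\Q)$ is $\Q[x,y]$. The lattice $H_*(R)$ has basis $x^{[a]}y^{[b]}=x^ay^b/a!\,b!$, dual to the monomials $S^aT^b$ in the Chern classes of the canonical line bundles $L_1,L_2$. A form $f\in\Q[x,y]$ is \emph{numerical} if $f(\Z^2)\subset\Zp$.

\begin{lem}[Cf.\ \cite{BCRS}]\label{lem:numerical}
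Both $\prim MU_{2d}(R)$ and $\prim BP_{2d}(R)$ identify with the group of numerical forms of degree $d$.
\end{lem}

\begin{proof}
Both are lattices in $\pi_{2d}(R)\otimes\Q=H_{2d}(R;\Q)$. By the Hattori--Stong theorem, a rational class $f$ belongs to either if and only if its image in $K$-homology is integral. The value of that image on $L_1^mL_2^n$ is $\langle f,e^{mS+nT}\rangle=f(m,n)$.
\end{proof}

\begin{defn}
Let $\Delta=x^py-xy^p$ and let $Q=x^2-\epsilon y^2$, where the integer $\epsilon$ is not a square modulo $p$. Define forms $\theta_i$ of degree $d_i$ by
\[
\theta_1=\Delta/p,\qquad \theta_{i+1}=\big(\theta_i^p-Q^{(p-1)d_i/2}\,\theta_i\big)/p .
\]
\end{defn}

These forms are numerical, since $Q^{p-1}\equiv1\pmod p$ at every vector not divisible by $p$. As $e_{i+1}=pe_i+1$ and $(p-1)e_i\geq i+1$, induction gives
\begin{equation}\label{eq:congruence}
p^{e_i}\theta_i\equiv\Delta^{p^{i-1}}\pmod{p^i\,\Z[x,y]}.
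\end{equation}

The next proof uses the projective $p$-orderings of Johnson and Patterson \cite{JP}.

\begin{prop}\label{prop:generators}
The $\Zp$-algebra of numerical forms is generated by $x$, $y$ and the $\theta_i$, $i\geq1$.
\end{prop}

\begin{proof}
For $j=r+(p+1)k$ with $0\leq r\leq p$, put $\mathbf v_j=(r+pk,1)$ if $r<p$ and $\mathbf v_j=(1,pk)$ if $r=p$. Let $\ell_j$ be the linear form $\det(\mathbf v_j,-)$. Then $\ord\ell_j(\mathbf v_m)$ is the number of $i\geq1$ such that $d_i$ divides $m-j$. In particular, any $d_i$ consecutive vectors represent all the points of $\mathbb P^1(\Z/p^i)$. At a vector not divisible by $p$, exactly $p^{i-k}$ of the corresponding linear forms are divisible by $p^k$, for $1\leq k\leq i$. Hence $p^{-e_i}$ times their product is numerical; call this form a block.

Put $F_m=p^{-\sum_i\lfloor m/d_i\rfloor}\ell_0\cdots\ell_{m-1}$. Writing $m=m_0+\sum m_id_i$, with $m_0\leq p$ and $m_i<p$, exhibits $F_m$ as a product of $m_0$ linear forms and, for each $i$, of $m_i$ blocks of degree $d_i$. So $F_m$ is numerical. It vanishes at $\mathbf v_j$ for $j<m$ and is a unit at $\mathbf v_m$. Choose $\ell'_m\in\{x,y\}$ to be a unit at $\mathbf v_m$. By triangularity, the forms $F_m(\ell'_m)^{d-m}$, $0\leq m\leq d$, are a basis of the numerical forms of degree $d$.

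For $d\geq2$, all these basis elements are decomposable, except for $F_d$ when $d=d_i$. In that case the others lie in $p^{1-e_i}\Zp[x,y]$, as does $pF_d$, whereas $\theta_i$ does not, by (\ref{eq:congruence}). So $\theta_i$ can replace $F_d$ in the basis.
\end{proof}

\subsection{Divisibility of the generators}

\begin{nota}
Put $w_1=0$ and $w_i=e_{i-1}-1$ for $i\geq2$, so that $d_i-Nw_i=p^2+p$ for $i\geq2$. Put $\omega_i(m)=\lfloor m/p^{i-1}\rfloor$ if $p^{i-1}<m<p^i$ and $m\equiv1\pmod{p-1}$, and $\omega_i(m)=0$ otherwise.
\end{nota}

\begin{prop}\label{prop:divisibility}
The class $\theta_i$ lies in $p^{w_i}H_*(R)$. For $i\geq2$, the reduction of $p^{-w_i}\theta_i$ modulo $p$ is a unit multiple of $\sum_m\omega_i(m)\,x^{[m]}y^{[d_i-m]}$.
\end{prop}

\begin{proof}
The case $i=1$ is clear. Let $i\geq2$, $n=p^{i-1}$ and $d=d_i$. One has $\ord(d!)=e_i+e_{i-1}$ and $\ord\binom da\leq i$ for all $a$. Hence the error term in (\ref{eq:congruence}) contributes to $\theta_i$ an element of $p^{w_i+1}H_*(R)$. So do the two extreme terms of $\Delta^n$, because $\binom dn$ is a unit.

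The other terms of $\Delta^n$ are
\[
(-1)^{n-\alpha}\binom n\alpha\binom dm^{-1}d!\ x^{[m]}y^{[d-m]},\qquad m=n+(p-1)\alpha,\quad 0<\alpha<n .
\]
Write $\sim$ when the ratio of two rational numbers is $1$ modulo $p$, and let $k=\omega_i(m)$. Then $\binom n\alpha\sim(-1)^{\alpha-1}n/\alpha$. In the product $\binom dm=\frac dm\prod_{0<j<m}\frac{d-j}j$, the factors with $n\nmid j$ are $\sim-1$, and the remaining $k$ factors have product $\binom pk\sim(-1)^{k-1}p/k$. Since $m$ is odd, $\binom dm\sim-dp/mk$. Finally $m\sim-\alpha$ and $d\sim n$, so the displayed coefficient is $\sim k\,d!/p$. The result follows, since $\ord(d!/p)=e_i+w_i$.
\end{proof}

\begin{cor}\label{cor:filtration}
The primitive $\theta_i$ lies in $I^{w_i}BP_*(R)$.
\end{cor}

\begin{proof}
Its coordinates in the standard basis are $\langle\theta_i,\exp(S)^a\exp(T)^b\rangle$, where $\exp$ is the exponential of the formal group law of $BP$. This series has coefficients in $H_*BP=\Zp[v_1/p,v_2/p,\dots]$, and $BP_*\cap p^wH_*BP=I^w$.
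\end{proof}

\section{The Rees Hopf algebroid}\label{sec:rees}

The Adams filtration on the cobar complex is recorded here by a Rees construction. The $v_1$-periodic part of its cohomology is then expressed in terms of a single Adams operation.

\subsection{Definitions}

For an evenly graded $BP_*BP$-comodule $M$ which is free over $BP_*$, put
\[
\tM=\bigoplus_{w\in\Z}I^wM\,\tau^{-w}\subset M[\tau^{\pm1}],
\]
where $I^w=BP_*$ for $w\leq0$. An element of $(I^wM)_{2u}\tau^{-w}$ has \emph{degree} $u$, \emph{weight} $w$ and \emph{defect}
\[
\chi=u-Nw .
\]
Note that degrees are halved. Let $a_0=p/\tau$, $a_i=v_i/\tau$ and $\Lambda=\Zp[\tau,a_0]/(\tau a_0-p)$. The construction turns $(BP_*,BP_*BP)$ into the bigraded Hopf algebroid
\[
\tA=\Lambda[a_1,a_2,\dots],\qquad\tG=\tA[t_1,t_2,\dots].
\]
Here $\tau$ has weight $-1$, the $a_i$ have weight $1$ and the $t_i$ have weight $0$. Moreover
\begin{equation}\label{eq:unit}
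\eta_R(a_n)\equiv\sum_{i=0}^na_it_{n-i}^{p^i}\pmod\tau
\end{equation}
(see \cite[Section 4.3]{Rav}). For a $\tG$-comodule $W$, write $H^s(W)=\Ext^s_{\tG}(\tA,W)$. In each weight $w\leq0$, the group $H^s(\tM)$ is $\Ext^s_{BP_*BP}(BP_*,M)$.

\begin{lem}\label{lem:rational}
For any comodule $W$, one has $H^s(a_0^{-1}W)=0$ for $s>0$.
\end{lem}

\begin{proof}
The ring $a_0^{-1}\tA$ is $H_*BP[a_0^{\pm1}]$, and $a_0^{-1}\tG$ is its tensor square over $\Zp[a_0^{\pm1}]$. Apply faithfully flat descent.
\end{proof}

\subsection{An algebra of operations}

Let $\gamma=(1+p)^{p-1}$; its powers are dense in $U=1+p\Zp$.

\begin{defn}
For $w,e\in\Z$, put
\[
\fd^w=\{F\in\Zp[\psi]: F(U)\subset p^w\Zp\},\qquad
\fn_e=\{G\in p^{-e}\Zp[Y^{\pm1}]: G(U)\subset\Zp\}.
\]
Let $D=\bigoplus_w\fd^w\tau^{-w}$. This is a $\Lambda$-algebra, graded by weight and augmented by $\psi\mapsto1$.
\end{defn}

Consider the polynomials $\Psi_n=\prod_{0\leq j<n}(\psi-\gamma^j)$, which are standard in the study of $K$-theory operations \cite{CCW}. They satisfy $\ord\Psi_n(\gamma^m)=e(n)+\ord\binom mn$. Evaluation at $1,\gamma,\gamma^2,\dots$ shows that $\sum c_n\Psi_n\in\Zp[\psi]$ lies in $\fd^w$ if and only if $\ord c_n+e(n)\geq w$ for all $n$. Hence the elements $\tau^{-e(n)}\Psi_n$ form a $\Lambda$-basis of $D$.

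For $\delta\in U$, $F=\sum f_j\psi^j\in\fd^w$ and $G=\sum g_kY^k\in\fn_e$, set
\[
\langle F,G\rangle_\delta=\sum_jf_jG(\delta^j)=\sum_kg_kF(\delta^k).
\]
The two expressions show that
\begin{equation}\label{eq:pairing}
\langle F,G\rangle_\delta\in\Zp\cap p^{w-e}\Zp,\qquad\text{that is,}\qquad\tau^{e-w}\langle F,G\rangle_\delta\in\Lambda .
\end{equation}

\subsection{Change of rings}

Let $B=\Lambda[a_1^{\pm1}]$, regarded as an $\tA$-algebra by $a_i\mapsto0$ for $i\geq2$. Let $M$ be as above and bounded below, and write $M_u$ for the part of degree $u$ of $B\otimes_{\tA}\tM$. This is a free $\Lambda$-module, on generators whose weights are bounded above. Let $\psi$ act on $M_u$ as the Adams operation $\psi^{1/(1+p)}$, which multiplies $v_1$ by $\gamma^{-1}$.

\begin{prop}\label{prop:change}
The action of $\psi$ extends to an action of $D$. For $r\geq1$, the part of degree $u$ of $H^s(a_1^{-1}\tM/a_0^r)$ is isomorphic, as a graded $\Lambda$-module, to $\Ext^s_D(\Lambda,M_u/a_0^r)$.
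\end{prop}

\begin{proof}
The following form of Nakayama's lemma is used twice. A morphism between free graded $\Lambda/a_0^r$-modules with weights bounded above is an isomorphism if it is so modulo $(\tau,a_0)$.

Consider $\eta_R:a_1^{-1}\tA/a_0^r\to(B/a_0^r)[t_1,t_2,\dots]$. By (\ref{eq:unit}), modulo $(\tau,a_0)$ it sends $a_1$ to $a_1$ and $a_{n+1}$ to $a_1t_n^p$. Nakayama's lemma, applied in each degree, shows that the target is free over the source on the monomials $t^{(n)}=\prod t_i^{n_i}$, where $n=\sum n_ip^{i-1}$ and $n_i<p$. In particular this morphism is faithfully flat. That is the hypothesis of the change of rings theorem \cite[Theorem 3.3]{HS}, \cite{Hov}, according to which cohomology is unchanged by base change to the Hopf algebroid $(B,B\otimes\tG\otimes B)/a_0^r$.

Let $\Sigma$ be the part of degree $0$ of $B\otimes\tG\otimes B$; it is a Hopf algebra over $\Lambda$. The group to be calculated is thus the cohomology of the cobar complex of $\Sigma$ with coefficients in $M_u/a_0^r$. The module $\Sigma/a_0^r$ is free on the elements $t^{(n)}/a_1^{e(n)}$.

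Put $Y=\eta_R(v_1)/v_1$ and $G_i=t_i/v_1^{e_i}$. The logarithm over $B\otimes\Q$ has coefficients $v_1^{e_i}/p^i$, so the formula for the right unit reads
\[
Y^{e_i}/p^i=\sum_{j=0}^ip^{-j}G_{i-j}^{p^j},\qquad G_0=1 .
\]
Thus $G_1=(Y-1)/p$. For $i\geq2$, the term $j=1$ has strictly the largest denominator in the resulting expression for $G_i$, because $j+p^je_{i-j}=e_i-(e_j-j)$. By induction, $p^{e_i}G_i$ lies in $\Zp[Y]$ and is congruent to $\pm(Y-1)^{p^{i-1}}$ modulo $p$. Evaluation at $Y=\gamma^j$ corresponds to the Adams operation $\psi^j$, where $\psi$ is as above, so $G_i(\gamma^j)\in\Zp$. Hence $G_i\in\fn_{e_i}$, and $\Sigma$ maps to $\bigoplus_e\fn_e\tau^e$.

By (\ref{eq:pairing}) with $\delta=\gamma$, there is a pairing $D\otimes\Sigma\to\Lambda$. It takes products in $D$ to convolutions, as is seen on powers of $\psi$, and this defines the action of $D$. For $G=\prod G_i^{n_i}$ one has $p^{e(n)}G\equiv\pm(Y-1)^n$ modulo $p$, so that
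\[
\langle\Psi_n,G\rangle_\gamma\equiv\pm p^{-e(n)}\Psi_n(\gamma^n)\not\equiv0\pmod p .
\]
The weights $e(n)$ are distinct. By Nakayama's lemma, $\Sigma/a_0^r$ is therefore the graded dual $\Hom_\Lambda(D,\Lambda/a_0^r)$. Since $M_u/a_0^r$ has weights bounded above, its cobar complex is the complex of graded morphisms from the bar construction of $D$ to $M_u/a_0^r$.
\end{proof}

\section{Bounded torsion in the $v_1$-periodic part}\label{sec:torsion}

From now on $M=BP_*(R)$. This section contains the only step of the realization argument which uses the comodule structure of $M$ in detail. Let $\Lambda'=\Lambda[\lambda]$, where $\lambda^{p-1}=\tau$; weights are now allowed in $\frac1{p-1}\Z$.

\begin{thm}\label{thm:torsion}
For $s\geq3$ and all $r\geq1$, the group $H^s(a_1^{-1}\tM/a_0^r)$ is annihilated by $\tau^4$.
\end{thm}

\begin{proof}
The idea is to compare $M_u$ with a lattice to which Proposition \ref{prop:appendix} applies.

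Extend $B$ to $\Lambda'[\mathsf b^{\pm1}]$, where $\mathsf b^{p-1}=a_1$, so that $\lambda\mathsf b$ is the Bott element. Let $\cK$ be the part of degree $u$ of the corresponding extension of $\tM$. It contains $\Lambda'\otimes_\Lambda M_u$ as a $\psi$-equivariant direct summand. Put $z_j=(L_j-1)/\lambda$ for $j=1,2$. Up to a shift in weight, $\cK$ is the module of $\Lambda'$-linear functionals on $\Lambda'[z_1,z_2]$ which vanish on a power of $(z_1,z_2)$. The operator $\psi$ is $(1+p)^{-u}$ times the transpose of the substitution $L_j\mapsto L_j^{1+p}$.

The element $g_j=(L_j^p-1)/\lambda^p$ is a monic polynomial of degree $p$ in $z_j$, congruent to $z_j^p$ modulo $a_0$. In multi-index notation, the elements $z^\alpha g^m$ with $0\leq\alpha_1,\alpha_2<p$ form a basis of $\Lambda'[z_1,z_2]$. The subring $C$ generated by the $L_j$ and the $g_j$ has basis $\{L^\alpha g^m\}$, and also basis $\{\lambda^{|\alpha|}z^\alpha g^m\}$. Hence
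\[
\tau^2\Lambda'[z_1,z_2]\subset C\subset\Lambda'[z_1,z_2].
\]
Let $\cL$ be the free module of functionals on $C$ which vanish on a power of $(g_1,g_2)$, with $\psi$ acting by the same rule. Modulo $a_0^r$, the $z$-adic and $g$-adic topologies on $\Lambda'[z_1,z_2]$ agree. The inclusions therefore give $\psi$-equivariant morphisms
\begin{equation}\label{eq:sandwich}
\Lambda'\otimes M_u/a_0^r\longrightarrow\cL/a_0^r\longrightarrow\Lambda'\otimes M_u/a_0^r
\end{equation}
whose composite is $\tau^2$.

For $Y$ a power of $1+p$, the substitution $L\mapsto L^Y$ multiplies a one-variable basis element $L^\alpha g^m$ by
\[
(1+X)^{\alpha(Y-1)/p}\Big(\frac{(1+X)^Y-1}X\Big)^m,\qquad X=\lambda^pg .
\]
The polynomials $\binom{\alpha(Y-1)/p}k$ and $\binom Y{k+1}$ lie in $\fn_{e(k)}$, and $e(k)+e(k')\leq e(k+k')$. It follows that each matrix entry of $\psi^j$ on $\cL$ has the form $\lambda^{pk}G((1+p)^j)$, where $k\geq0$ and $G\in\fn_{e(k)}$ are independent of $j$.

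For $w\geq0$ and $F\in\fd^w$, the corresponding entry of $\tau^{-w}F(\psi)$ is
\[
\lambda^{pk-(p-1)e(k)}\cdot\tau^{e(k)-w}\langle F,G\rangle_{1+p}.
\]
By (\ref{eq:pairing}), this is a multiple of $\lambda$ if $k>0$, and a multiple of $a_0^w$ if $k=0$. So $\cL$ satisfies the hypothesis of Proposition \ref{prop:appendix}, and $\lambda^{2p}$ annihilates $\Ext^s_D(\Lambda,\cL/a_0^r)$ for $s\geq3$.

The modules in (\ref{eq:sandwich}) have no $\tau$-torsion, so the morphisms are $D$-linear. Thus $\lambda^{2p}\tau^2=\lambda^2\tau^4$ annihilates $\Lambda'\otimes_\Lambda\Ext_D^s(\Lambda,M_u/a_0^r)$. As $p\geq5$, the element $\lambda^2$ belongs to the basis $1,\lambda,\dots,\lambda^{p-2}$ of $\Lambda'$ over $\Lambda$. Hence $\tau^4$ annihilates $\Ext_D^s(\Lambda,M_u/a_0^r)$, and Proposition \ref{prop:change} concludes the proof.
\end{proof}

\section{Coning off $\beta_1$}\label{sec:beta}

This section combines Theorem \ref{thm:torsion} with a vanishing line for the second chromatic quotient. Put $c=p^2-p$ and $\bG=\tG/\tA$. The shift $W[u,w]$ raises degrees by $u$ and weights by $w$.

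\subsection{Two extensions}

Let $\beta=\delta_0\delta_1(a_2)\in H^2(\tA)$, where $\delta_0$ and $\delta_1$ are the connecting morphisms for multiplication by $a_0$ on $\tA$ and by $a_1$ on $\tA/a_0$. This class has degree $c$ and weight $-1$, and corresponds to the generator $\beta_1$ of $\Ext_{BP_*BP}^{2,2c}(BP_*,BP_*)\cong\Z/p$. Thus $\beta=\tau b$ for a unique class $b$ of weight $0$.

\begin{defn}
Let $E$ and $E^0$ be the extensions
\[
0\to\bG[-c,1]\to E\to\tA\to0,\qquad 0\to\bG[-c,0]\to E^0\to\tA\to0
\]
classified by $\beta$ and $b$ respectively, under the isomorphism $H^1(\bG)\cong H^2(\tA)$.
\end{defn}

Both are free over $\tA$. The comodule $E[0,-1]$ is isomorphic to $\bG[-c,0]+\tau E^0\subset E^0$. Hence multiplication by $\tau$ on $E$ factors as
\begin{equation}\label{eq:factor}
E\longrightarrow E^0\longrightarrow E,
\end{equation}
where the first morphism lowers weights by one and the second preserves them.

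\begin{lem}\label{lem:Elocal}
For $s\geq3$, the group $H^s(E\otimes a_1^{-1}\tM/a_0^\infty)$ is annihilated by $\tau^4$.
\end{lem}

\begin{proof}
Put $A_r=a_1^{-1}\tA/a_0^r$. The class $\delta_1(a_2)$ maps to zero in $H^1(A_1)$. By naturality of the connecting morphism for $0\to A_r\to A_{r+1}\to A_1\to0$, the class $\beta$ maps to zero in $H^2(A_r)\cong H^1(\bG\otimes A_r)$. So the extension $E\otimes A_r$ splits.

Since $H^s(\bG\otimes W)\cong H^{s+1}(W)$ for $s\geq1$, the group $H^s(E\otimes A_r\otimes\tM)$ is a direct sum of two groups covered by Theorem \ref{thm:torsion}. Now pass to the colimit over $r$.
\end{proof}

\subsection{A vanishing line}

\begin{lem}\label{lem:vanishing}
For $k\geq0$, the group $H^{2k+1}(E^0\otimes\tM/(a_0^\infty,a_1^\infty))$ vanishes in defects $\chi<kp^2(p-1)+2N$.
\end{lem}

\begin{proof}
The ideal $\fm=(\tau,a_0,a_1,\dots)$ is invariant, and $P=\tG/\fm=\F[t_1,t_2,\dots]$ is the polynomial part of the dual Steenrod algebra. The first step is to show that $\Ext_P^{2k+1}(\F,E^0/\fm)$ vanishes in degrees less than $kp^2(p-1)+p-1$.

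Let $C\subset P$ be spanned by $1,t_1,\dots,t_1^{p-1}$. Differentiation with respect to $t_1$ gives an exact sequence of comodules
\[
0\to\F\to C\to C[p-1]\to\F[c]\to0 .
\]
Its class is nonzero, as is seen over $\F[t_1]/(t_1^p)$. The group $\Ext^2_P(\F,\F)$ is one-dimensional in degree $c$, spanned by the reduction of $\beta_1$. So there is an exact sequence
\begin{equation}\label{eq:twoC}
0\to C[-c]\to P[-c]\oplus C[p-1-c]\to E^0/\fm\to0 .
\end{equation}

By the May spectral sequence \cite[Section 3.2]{Rav}, $\Ext_P(\F,C)$ is a subquotient of the free graded-commutative algebra on classes $h_{i,j}$ and $b_{i,j}$, with $i\geq1$, $j\geq0$ and $(i,j)\neq(1,0)$. These have cohomological degrees $1$ and $2$, and degrees $p^j(p^i-1)$ and $p^{j+1}(p^i-1)$ respectively. The exterior generators $h_{1,1}$ and $h_{2,0}$ have degrees $c$ and $N$; all the other generators have degree at least $p^2(p-1)$. Hence $\Ext_P^{2k+1}(\F,C)$ vanishes below degree $kp^2(p-1)+c$, and $\Ext_P^{2k+2}(\F,C)$ vanishes below degree $kp^2(p-1)+c+N$. The claim follows from (\ref{eq:twoC}).

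The generators of $M$, the element $\tau$ and the $a_i$ for $i\geq2$ have non-negative defect, whereas $a_0$ and $a_1$ have negative defect. So $\tM/(a_0^\infty,a_1^\infty)$ is concentrated in defects at least $\chi(1/a_0a_1)=2N-(p-1)$. It is the union of the subcomodules $W_n$ annihilated by $(a_0,a_1)^n$. The $\fm$-adic filtration of the cobar complex of $E^0\otimes W_n$ is finite in each bidegree. The quotients $\fm^jW_n/\fm^{j+1}W_n$ are bounded below $P$-comodules, hence are filtered by trivial ones. Adding the two bounds gives the result.
\end{proof}

\begin{prop}\label{prop:algebraic}
For $k\geq1$, every element of $H^{2k+3}(E\otimes\tM)$ of defect $\chi<kp^2(p-1)-3N$ is annihilated by $\tau^5$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:rational}, such an element is the boundary of a class $z$ in $H^{2k+2}(E\otimes\tM/a_0^\infty)$. By Lemma \ref{lem:Elocal}, $\tau^4z$ is the boundary of a class $z'$ in $H^{2k+1}(E\otimes\tM/(a_0^\infty,a_1^\infty))$. The image of $z'$ under $E\to E^0$ has defect $\chi+5N$, so it vanishes by Lemma \ref{lem:vanishing}. Then $\tau z'=0$ by (\ref{eq:factor}), whence $\tau^5z=0$.
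\end{proof}

\section{Realizing the primitives}\label{sec:realize}

The groups $H^*(\tM)$ form the $E_2$-term of an Adams--Novikov spectral sequence in synthetic spectra, which has been studied by Baer, Johnson and Marek \cite{BJM}. It is used here to keep track of the Adams filtration of an obstruction.

\subsection{Recollections on synthetic spectra}\label{subsec:synthetic}

The following facts on $H\F$-synthetic spectra are taken from \cite[Section 4]{Pst} and \cite[Section 9]{BHS}.

\begin{enumerate}
\item They form a stable symmetric monoidal category with unit $\one$. There is a symmetric monoidal functor $\nu$ from spectra to this category, which preserves sums.
\item Bigraded homotopy groups are defined by the spheres $S^{n,w}=\Sigma^{-w}\nu S^{n+w}$; thus $\Sigma=\Sigma^{1,-1}$. There is a class $\tau\in\pi_{0,-1}\one$. Inverting $\tau$ is an exact symmetric monoidal functor to spectra, left inverse to $\nu$.
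\item One has $\pi_{n,w}\nu Z=\pi_nZ$ for $w\leq0$. Suppose that $Z$ is bounded below and of finite type, with Adams $E_2$-term concentrated in even stems. Then $\pi_{n,w}\nu Z$ is the subgroup of $\pi_nZ$ of elements of Adams filtration at least $w$.
\item If a map $g$ is zero in mod $p$ homology, then $\nu g$ is divisible by $\tau$.
\end{enumerate}

Let $\bB=\nu BP$. By (1) and (3), the Hopf algebroid of $\bB$ is $(\tA,\tG)$, with $\pi_{2u,w}$ corresponding to degree $u$ and weight $w$. Likewise $\bB_{**}\nu R=\tM$ and $\bB_{**}\nu V(1)=\tA/(a_0,a_1)$, where $V(1)$ is the Smith--Toda complex.

Let $\bJ$ be the fibre of $\one\to\bB$. The Adams tower of a synthetic spectrum $\bY$ is $\bY_s=\bJ^{\otimes s}\otimes\bY$. A class $o\in\pi_{n,w}\bY_s$ lifts to $\bY_{s+1}$ if and only if its $\bB$-Hurewicz image vanishes. That image is a cocycle, which represents a class
\begin{equation}\label{eq:bidegree}
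[o]\in H^s(\bB_{**}\bY)\quad\text{of degree }(n+s)/2\text{ and weight }w-s .
\end{equation}
If $[o]=0$, then the image of $o$ in $\pi_{n,w}\bY_{s-1}$ lifts to $\bY_{s+1}$.

\subsection{The role of $V(1)$}

Since $p\geq5$, there is a self map $v_2:\Sigma^{2N}V(1)\to V(1)$ \cite{Smi}. It is zero in homology. Dividing $\nu(v_2)$ by $\tau$ gives a map $\tilde v_2:\Sigma^{2N,1}\nu V(1)\to\nu V(1)$, which induces multiplication by $a_2$.

Let $\bI$ be the fibre of $\one\to\nu V(1)$, so that $\bB_{**}\bI$ is the ideal $(a_0,a_1)$.

\begin{lem}\label{lem:E}
There is a map $\bE\to\one$ which realizes $E\to\tA$, such that $\tau^{-1}\bE$ is bounded below and the natural map $\bJ\otimes\bI\to\one$ factors through $\bE$.
\end{lem}

\begin{proof}
Compose the inclusion of the bottom cell of $V(1)$, the map $\tilde v_2$ and the projection onto the top cell $S^{2p}$. This gives a map $\tilde\beta:\one\to\Sigma^{2-2c,-1}\one$ which is null on $\bI$, and whose $\tau$-localization is the homotopy class $\beta_1$.

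For degree reasons $\tilde\beta$ lifts to a map $\hat\beta:\one\to\Sigma^{2-2c,-1}\bJ$, and $\hat\beta$ is zero in $\bB$-homology. Let $\bE$ be the fibre of $\hat\beta$. Its homology is an extension of $\tA$ by $\bG[-c,1]$. The class of this extension has weight $-1$ and detects $\beta_1$, so is a unit multiple of $\beta$. Thus $\bB_{**}\bE\cong E$ over $\tA$.

As $\tilde\beta$ is null on $\bI$, the restriction of $\hat\beta$ to $\bI$ factors through a shift of $\bB$. Any map from $\bI$ to a shift of $\bB$ extends over $\bB\otimes\bI$, hence is null on $\bJ\otimes\bI$.
\end{proof}

\subsection{The realization theorem}

\begin{thm}\label{thm:realize}
Let $f\in I^wBP_{2d}(R)$ be a primitive, where $w\geq0$ and $d-Nw\leq p^2+p$. Then $f$ is the Hurewicz image of an element of $\pi_{2d}(R)$.
\end{thm}

\begin{proof}
Put $\chi_0=d-Nw$. By \cite{MNT}, $R$ splits according to the dimensions of its cells modulo $2p-2$. Let $X$ be the summand with cells in dimensions congruent to $2d$, and regard $f$ as an element of $\bB_{2d,w}\nu X$. Let
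\[
o\in\pi_{2d-1,w+1}(\bJ\otimes\nu X)
\]
be its boundary. It suffices to show that $o$ vanishes after inverting $\tau$. Since $f$ is primitive, $o$ has zero Hurewicz image.

\smallskip
\emph{Step 1: the image of $o$ in $\bJ\otimes\nu V(1)\otimes\nu X$ is zero.}
Reduce $f$ modulo $(a_0,a_1)$. Each $a_i$ with $i\geq3$ has defect at least $p^3-p^2>\chi_0$, so does not occur in the result. By its weight, the reduction is therefore $a_2^wf_0$, where $f_0$ is a primitive of weight $0$. In other words, $f_0$ is a primitive in $BP_{2\chi_0}(V(1)\wedge X)$.

By sparseness, an Adams--Novikov differential on $f_0$ has its target in cohomological degree $2k+1$ and halved internal degree $\chi_0+k$, for some $k\geq p-1$. For a connective comodule, $\Ext^{2k+1}$ vanishes below degree $kp(p-1)$, since this holds for $\Ext_P(\F,\F)$. As $\chi_0+k<kp(p-1)$, the class $f_0$ is spherical. Applying $\tilde v_2^{\,w}$ shows that the reduction of $f$ is a Hurewicz image, which proves the assertion.

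\smallskip
\emph{Step 2: lifting to $\bE$.}
By Step 1, $o$ lifts to $\bJ\otimes\bI\otimes\nu X$. The homology of this object injects into that of $\bJ\otimes\nu X$, so the lift has zero Hurewicz image. It therefore lifts to $\bJ^{\otimes2}\otimes\bI\otimes\nu X$ and then, by parity, to $\bJ^{\otimes3}\otimes\bI\otimes\nu X$. Put $\bY=\bE\otimes\nu X$. By Lemma \ref{lem:E}, $o$ is the image of a class in $\pi_{2d-1,w+1}\bY_2$ under $\bY_2\to\bY_1\to\bJ\otimes\nu X$.

\smallskip
\emph{Step 3: climbing the tower.}
The comodule $\bB_{**}\bY$ is a summand of $E\otimes\tM$, concentrated in degrees congruent to $d$ modulo $p-1$. So a class in $\pi_{2d-1,*}\bY_s$ lifts to $\bY_{s+1}$ unless $s\equiv1\pmod{2p-2}$. Put $s_m=1+2m(p-1)$. The claim is that, for each $m\geq1$, the class $\tau^{5(m-1)}o$ is the image of a class $o_m$ on $\bY_{s_m}$. This holds for $m=1$, by Step 2.

Suppose that it holds for $m$, and write $s_m=2k+3$, so that $k=m(p-1)-1$. By (\ref{eq:bidegree}), the class $[o_m]$ has degree $d+m(p-1)$ and weight $w-2m(p-1)-5(m-1)$. Its defect is
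\[
\chi_0+m(p-1)+N\big(m(2p+3)-5\big).
\]
This is less than $kp^2(p-1)-3N$ if and only if
\begin{equation}\label{eq:inequality}
\chi_0<(p-1)\big(m(p^3-3p^2-5p-4)-(p^2-2p-2)\big).
\end{equation}
The right hand side increases with $m$. For $m=1$ it is $(p-1)(p^3-4p^2-3p-2)$, which exceeds $p^2+p$ for all $p\geq5$; for $p=5$ the two numbers are $32$ and $30$. By Proposition \ref{prop:algebraic}, $[\tau^5o_m]=0$. Hence the image of $\tau^5o_m$ in $\bY_{s_m-1}$ lifts to $\bY_{s_m+1}$, and so to $\bY_{s_{m+1}}$. This proves the claim.

The spectrum $\tau^{-1}\bJ$ is $(2p-4)$-connected and $\tau^{-1}\bY$ is bounded below. So $\pi_{2d-1}\tau^{-1}\bY_s=0$ for large $s$, and $o$ vanishes after inverting $\tau$.
\end{proof}

In the next two statements nothing is localized at $p$.

\begin{thm}\label{thm:main}
The Hurewicz morphism $\pi_*(R)[\frac16]\to\prim MU_*(R)[\frac16]$ is surjective. It identifies $(\pi_*(R)/\mathrm{torsion})[\frac16]$ with the graded ring of forms $f\in\Q[x,y]$ such that $f(\Z^2)\subset\Z[\frac16]$.
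\end{thm}

\begin{proof}
The kernel is the torsion subgroup, and surjectivity can be checked at each prime $p\geq5$. Since $R$ is a ring spectrum, the image is a subring; it contains $x$ and $y$. It contains every $\theta_i$, by Corollary \ref{cor:filtration} and Theorem \ref{thm:realize}. Now apply Lemma \ref{lem:numerical} and Proposition \ref{prop:generators}.
\end{proof}

\begin{cor}\
\begin{enumerate}
\item Let $f$ be an integer-valued binary form of degree $d$. Then there are an integer $k\geq0$ and a closed framed $2d$-manifold $W$, with complex line bundles $L_1,L_2$, such that $\langle\mathrm{ch}(L_1^mL_2^n),[W]\rangle=6^kf(m,n)$ for all $m,n$.
\item Let $G$ be a compact connected Lie group of rank two. After inverting $6$, every primitive in $MU_*(BG)$ is stably spherical.
\end{enumerate}
\end{cor}

\begin{proof}
The first statement is the Pontrjagin--Thom translation of the theorem. For the second, the order of the Weyl group divides $24$, so the Becker--Gottlieb transfer makes $\Sigma^\infty BG_+[\frac16]$ a retract of $R[\frac16]$.
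\end{proof}

\begin{rem}
The hypothesis $p\geq5$ enters through the self map of $V(1)$, the last step of Theorem \ref{thm:torsion} and the inequality (\ref{eq:inequality}).
\end{rem}

\section{The image of the double transfer}\label{sec:transfer}

This section applies Theorem \ref{thm:main} to the composite (\ref{eq:composite}), working again at a prime $p\geq5$.

\subsection{Comparison with the algebraic transfer}

\begin{thm}\label{thm:transfer}
A class on the two-line of the Adams--Novikov spectral sequence is a permanent cycle which detects an element in the image of $\mathrm{tr}_2$ if and only if it lies in the image of the algebraic double transfer.
\end{thm}

\begin{proof}
The map $\mathrm{tr}_2$ is a composite of two maps which are zero in $MU$-homology, and the algebraic double transfer is the composite of the associated connecting morphisms \cite[Section 4]{Pow}. By the geometric boundary theorem \cite[Theorem 2.3.4]{Rav}, for $\alpha\in\pi_{2d}(R)$ the class of $\mathrm{tr}_2(\alpha)$ on the two-line is, up to sign, the algebraic double transfer of $h(\alpha)$. By Theorem \ref{thm:main}, $h$ is surjective.
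\end{proof}

\begin{rem}
The formulae of \cite[Section 7]{Pow}, evaluated on the basis of numerical forms in the proof of Proposition \ref{prop:generators}, therefore give generators for the $f$- and $f'$-invariants of actual double transfers, rather than an upper bound for them.
\end{rem}

\subsection{An infinite family}

Following Baker \cite{Bak}, algebraic transfers are detected here using the formal group of height two. Let $F$ be the Honda formal group law over $\F$, classified by $v_2\mapsto1$ and $v_j\mapsto0$ for $j\neq2$. An element $f\in BP_*(R)$ specializes to a functional $\bar f$ on $\F[[S,T]]$. These functionals form a ring, filtered by polynomial degree, with associated graded $H_*(R;\F)$.

\begin{lem}\label{lem:leading}
For $i\geq2$, the functional $\bar\theta_i$ vanishes on monomials of degree greater than $p^2+p$. Its component of degree $p^2+p$ is a unit multiple of the reduction of $\theta_2\in H_*(R)$ modulo $p$.
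\end{lem}

\begin{proof}
The first assertion follows from Corollary \ref{cor:filtration}. Let $a+b=p^2+p$. Modulo the $v_j$ with $j\neq0,2$, the coordinate $\langle\theta_i,\exp(S)^a\exp(T)^b\rangle$ is a scalar multiple of $v_2^{w_i}$. To find the scalar, set $v_2=p$ and divide by $p^{w_i}$. The logarithm becomes $S+S^{p^2}$ modulo $p$, with inverse $\varepsilon(S)=\sum_j(-1)^jS^{p^{2j}}$. By Proposition \ref{prop:divisibility}, it suffices to prove that $\Phi_i(a)=\omega_2(a)$ in $\F$, where
\[
\Phi_i(a)=\sum_m\omega_i(m)\cdot\big(\text{coefficient of }S^mT^{d_i-m}\text{ in }\varepsilon(S)^a\varepsilon(T)^b\big).
\]
This is clear for $i=2$, and both sides vanish unless $a\equiv1\pmod{p-1}$. For $i\geq3$, expand
\[
\varepsilon(S)^a\varepsilon(T)^b=\sum_{k,l}(-1)^{k+l}\binom ak\binom bl S^{a-k}T^{b-l}\varepsilon(S^{p^2})^k\varepsilon(T^{p^2})^l .
\]
Since $p^2$ divides $d_i$, only the terms with $k+l=p^2+p$ or $k+l=p$ contribute. The term with $k+l=p^2+p$ contributes $\Phi_{i-2}(a)$ if $i\geq4$, and $0$ if $i=3$.

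A term with $k+l=p$ contributes only if $p^{i-2}+p^{i-3}-1$ is a sum of $p$ powers of $p^2$. By considering digit sums, this forces $i\leq4$. If $i=4$, one of the powers is at least $p^2$; then $m\geq p^4$ or $d_4-m\geq p^4$, and $\omega_4(m)=0$. Thus $\Phi_i=\Phi_{i-2}$ for $i\geq4$, and
\[
\Phi_3(a)=-\sum_k\binom ak\binom b{p-k}\,\omega_3(a+Nk).
\]
If $a=1$ or $b=1$, every term vanishes, as does $\omega_2(a)$. Otherwise $p\leq a\leq p^2$, and $\omega_3(a+Nk)\equiv k\pmod p$ for $0\leq k\leq p$. By Vandermonde's identity, $\Phi_3(a)=-a\binom{p^2+p-1}{p-1}=-a=\omega_2(a)$.
\end{proof}

\begin{thm}\label{thm:family}
Let $i\geq2$ and $t=1+(p^{i-1}-1)/(p-1)$. The algebraic double transfer of $\theta_1^{p-3}\theta_i$ is a unit multiple of $\beta_t$. Hence $\beta_t$ detects an element in the image of $\mathrm{tr}_2$.
\end{thm}

\begin{proof}
Let $f=\theta_1^{p-3}\theta_i$, of degree $d$. Since $t=w_i+2$, one has $d+2=Nt-(p-1)$, so the transfer of $f$ has the degree of $\beta_t$.

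By \cite[Theorem 2.6]{MRW}, the two-line is a direct sum of cyclic groups generated by elements $\beta_{sp^n/j,l+1}$ of order $p^{l+1}$, where $p\nmid s$, $p^l\mid j$, and either $j=1$ or $j\leq p^n+p^{n-1}-1$. Such a generator has the degree of $\beta_t$ only if $sp^n=t+m$ and $j=1+m(p+1)$ for some $m\geq0$. If $m>0$, then $m<p^{n-1}$, so $t$ has a base $p$ digit equal to $p-1$. But the digits of $t$ are at most $2$. So the group in question is $\Z/p$, generated by $\beta_t$, and it suffices to show that the transfer of $f$ is nonzero.

By \cite[Section 4]{Pow}, this transfer is represented by a cocycle whose value on a pair $(g,g')$ of strict automorphisms of $F$ is, up to sign,
\[
\kappa(g,g')=\bar f\Big(\Big(\frac1S-\frac1{g(S)}\Big)\Big(\frac1{g(T)}-\frac1{g'(g(T))}\Big)\Big).
\]
If the cocycle were a coboundary, $\kappa$ would be symmetric on commuting pairs. Consider the commuting automorphisms $g(S)=S+_FS^p$ and $z(S)=[1+p](S)=S+_FS^{p^2}$. They satisfy
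\begin{align*}
\frac1S-\frac1{z(S)}&\equiv S^{p^2-2}&&\pmod{S^{2p^2-3}},\\
\frac1S-\frac1{g(S)}&\equiv\sum_{j=1}^p(-1)^{j-1}S^{j(p-1)-1}&&\pmod{S^{p^2-2}}.
\end{align*}

By Lemma \ref{lem:leading} and homogeneity, $\bar f$ is supported in degrees $2p^2-p-3$ and $p^2-p-2$. The second is too small to contribute to $\kappa(z,g)$ or $\kappa(g,z)$. The top component is a unit multiple of $\theta_1^{p-3}\theta_2$ modulo $p$. By Proposition \ref{prop:divisibility}, it lies in the subring of $H_*(R;\F)$ spanned by the $x^{[a]}y^{[b]}$ with $a,b<p^2$. Hence
\[
\kappa(z,g)=\bar f\big(S^{p^2-2}T^{p^2-p-1}\big),\qquad\kappa(g,z)=\bar f\big(S^{p^2-p-1}T^{p^2-2}\big).
\]

By (\ref{eq:congruence}), $p^{2p-2}\theta_1^{p-3}\theta_2\equiv\Delta^{2p-3}$ modulo $p^2$. In $\Delta^{2p-3}$, the two relevant monomials have the opposite coefficients $\pm\binom{2p-3}{p-1}$, of valuation $1$. Also $(p^2-2)!\,(p^2-p-1)!$ has valuation $2p-3$. Therefore $\kappa(z,g)=-\kappa(g,z)\neq0$, and the transfer of $f$ is nonzero. The last statement follows from Theorem \ref{thm:transfer}.
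\end{proof}

\appendix
\section{Cohomology of the algebra $D$}

This appendix proves the estimate used in Theorem \ref{thm:torsion}. All modules and $\Ext$ groups are graded by weight.

\subsection{A resolution}

For $i\geq1$, put
\[
\phi_i=\tau^{-e_i}\Psi_{p^{i-1}},\qquad\rho_i=\tau^{-(p-1)e_i}\prod_{p^{i-1}\leq j<p^i}(\psi-\gamma^j),
\]
so that $\rho_i\phi_i=\tau\phi_{i+1}$. A product of $p^{i-1}$ consecutive factors $\psi-\gamma^j$ lies in $\fd^{e_i}$. Hence $\rho_i$ is a product of $p-1$ elements of $\fd^{e_i}\tau^{-e_i}$. The augmentation sends $\phi_i$ to $0$. It sends $\rho_i$ to a unit multiple of $a_0^{p^i-1}$, because $e(p^i-1)-e(p^{i-1}-1)=p^i-1$.

\begin{lem}
The element $\rho_i$ is a polynomial in $\phi_1,\dots,\phi_i$. The algebra $D$ is the union of the subalgebras
\[
D_k=\Lambda[\phi_1,\dots,\phi_{k+1}]/(\rho_i\phi_i-\tau\phi_{i+1}:1\leq i\leq k),\qquad k\geq0,
\]
and the displayed relations form a regular sequence.
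\end{lem}

\begin{proof}
For $n=\sum n_ip^{i-1}$ in base $p$, the monomial $\prod\phi_i^{n_i}$ is $\tau^{-e(n)}$ times a monic polynomial of degree $n$ in $\psi$. So these monomials form a basis of $D$. In this basis, $\rho_i$ is $\phi_i^{p-1}$ plus terms of lower degree in $\psi$.

Order monomials by their degree in $\psi$, and then lexicographically with $\phi_1>\phi_2>\cdots$. The relations are monic, with the coprime leading terms $\phi_i^p$. Hence they form a regular sequence, and the quotient is free on the monomials in which $\phi_1,\dots,\phi_k$ have exponents less than $p$. These have distinct degrees in $\psi$, so the quotient embeds in $D$.
\end{proof}

By Tate's theorem \cite[Theorem 4]{Tat}, $\Lambda$ has a free resolution $\mathcal F_k$ over $D_k$ of the following form. It is the differential graded $D_k$-algebra on exterior generators $\xi_1,\dots,\xi_{k+1}$ of homological degree $1$ and divided power generators $\zeta_1,\dots,\zeta_k$ of homological degree $2$, with
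\[
d\xi_i=\phi_i,\qquad d\zeta_i=\rho_i\xi_i-\tau\xi_{i+1}.
\]
The union $\mathcal F$ of the $\mathcal F_k$ is a free resolution of $\Lambda$ over $D$.

\subsection{The torsion estimate}

\begin{prop}\label{prop:appendix}
Let $\cL$ be a free graded $\Lambda'$-module with an operator $\psi$ such that $\tau^{-w}F(\psi)\cL\subset(\lambda,a_0^w)\cL$ for all $w\geq0$ and $F\in\fd^w$. Then $\lambda^{2p}$ annihilates $\Ext^s_D(\Lambda,\cL/a_0^r)$ for all $s\geq3$ and $r\geq1$.
\end{prop}

\begin{proof}
The proof first treats rings in which $\lambda$ is comparable with powers of $a_0$, and then glues.

\smallskip
\emph{Step 1.} Let $\cO$ be a graded ring with $\Lambda'\subset\cO\subset\Q[\lambda^{\pm1}]$. Suppose that, for some $k\geq0$, the element $a_0^{e_k}$ divides $\lambda$ and $\lambda$ divides $a_0^{e_{k+1}}$ in $\cO$. Put $W=\cO\otimes_{\Lambda'}\cL/a_0^r$. The claim is that $\lambda^p$ annihilates $\Ext^s_D(\Lambda,W)$ for $s\geq2$.

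For $i>k$, each of the $p-1$ factors of $\rho_i$ is divisible by $\lambda$ on $\cO\otimes\cL$. So $W$ is a module over $D'=D[\rho_i/\tau:i>k]$. In $D'\otimes_D\mathcal F$, replace $\xi_{i+1}$ by $\xi'_{i+1}=\xi_{i+1}-(\rho_i/\tau)\xi_i$ for $i>k$. Then $d\xi'_{i+1}=0$ and $d\zeta_i=-\tau\xi'_{i+1}$. Hence $D'\otimes_D\mathcal F$ is the tensor product of $D'\otimes_{D_k}\mathcal F_k$ with the algebra on the $\xi'_{i+1}$ and $\zeta_i$, $i>k$.

The differential of this last algebra is $\tau$ times that of a free resolution of $\Lambda$ defined over $\Z$. As a complex, it is therefore the sum of $\Lambda$ and of shifted copies of $\Lambda\xrightarrow{\tau}\Lambda$. It follows that $\Ext^s_D(\Lambda,W)$ is the sum of $\Ext^s_{D_k}(\Lambda,W)$ and a group annihilated by $\tau$.

Let $\rho=\rho_1\cdots\rho_k$ and let $J$ be the augmentation ideal of $D_k$. The relations give $\rho J\subset\phi_{k+1}D_k\subset J$, so multiplication by $\rho$ on $J$ factors through a free module. Thus $\rho$ annihilates $\Ext^s_{D_k}(\Lambda,W)$ for $s\geq2$. It acts on this group through its augmentation, which is a unit times $a_0^n$, with $n=\sum_{i\leq k}(p^i-1)\leq pe_k$. Both $a_0^n$ and $\tau$ divide $\lambda^p$ in $\cO$, which proves the claim.

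\smallskip
\emph{Step 2.} For $0\leq k\leq\infty$, extend $\ord$ to the homogeneous elements of $\Q[\lambda^{\pm1}]$ by giving $\lambda$ the value $(1-p^{-k})/(p-1)$. Then $a_0$ has value $p^{-k}$, and for finite $k$ the elements $\lambda$ and $a_0^{e_k}$ have the same value. Let $\cO_k$ be the subring spanned by the homogeneous elements of non-negative value. Then $\Lambda'=\cO_0\cap\cO_\infty$.

Choose $K$ with $e_K\geq r$. In each weight, the $\cO_k$ form a monotone chain of subgroups of $\Q$. So taking differences of adjacent components gives an exact sequence
\[
0\to\Lambda'\to(\cO_K\cap\cO_\infty)\oplus\bigoplus_{k=0}^{K-1}(\cO_k\cap\cO_{k+1})\to\bigoplus_{k=1}^K\cO_k\to0 .
\]
Its terms have no $a_0$-torsion, so it remains exact after tensoring with $\cL/a_0^r$. The element $\lambda$ is zero in $(\cO_K\cap\cO_\infty)/a_0^r$, and Step 1 applies to each of the other summands of the last two terms. The long exact sequence of $\Ext$ groups gives the result.
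\end{proof}

\end{document}
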